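\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}

\newenvironment{prf}[1][Proof]{\begin{proof}[\bf #1]}{\end{proof}}
\newtheorem{definition}{Definition}[subsection]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{conjecture}[definition]{Conjecture}
\setlist[enumerate,1]{label=(\roman*)}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Fb}{\overline{\mathbb{F}}_p}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\ch}{\operatorname{char}}

\title{\textbf{Dynamical Mordell--Lang conjecture for separable liftings of Frobenius}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be an algebraically closed non-archimedean field of residue characteristic $p>0$, and of characteristic $0$ or $p$. We prove that every separable endomorphism of $\PP^2_K$ which reduces to the Frobenius satisfies the dynamical Mordell--Lang (DML) property. On $\PP^N_K$ we prove the DML property for curves, unconditionally in characteristic $0$, and under a bound on the multiplicities of periodic points in characteristic $p$.
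\end{abstract}

\section{Introduction}

Let $f$ be an endomorphism of a variety $X$ over a field $K$. We write $\OO_f(x)=\{f^n(x)\mid n\geq0\}$ for the orbit of a point $x$, and we count a single integer as an arithmetic progression. We say that $f$ satisfies the \emph{DML property for} a closed subvariety $V$ if, for each $x\in X(K)$, the set $\{n\geq 0\mid f^n(x)\in V\}$ is a finite union of arithmetic progressions. If this holds for every $V$, then $f$ satisfies the \emph{DML property}. The following conjecture appears in \cite{GT09}.

\begin{conjecture}[Ghioca--Tucker]
In characteristic $0$, all endomorphisms of quasi-projective varieties satisfy the DML property.
\end{conjecture}

The conjecture is open even for endomorphisms of $\PP^2$. We refer to \cite{BGT16,Xie} for surveys, and mention the following cases.
\begin{enumerate}
\item \'Etale maps \cite{BGT10}, endomorphisms of $\mathbb{A}^2$ \cite{Xie17}, and generic endomorphisms of $\PP^N$ \cite{Fak14}.
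\item Split maps of products of curves. See \cite{Pak23,XYZ} and the recent preprint \cite{Zha}.
\item Curves in $\mathbb{A}^N$, for regular polynomial endomorphisms whose periodic points at infinity have small multiplicity \cite{YZa,YZb}.
\end{enumerate}
In characteristic $p$ the DML property can fail, even on $\PP^2$ \cite[Subsection 5.1]{XY}. The positive results of \cite{XY} rely on two different rates of growth of heights, which endomorphisms of $\PP^N$ do not provide.

Now let $K$ be an algebraically closed field with a nontrivial non-archimedean absolute value of residue characteristic $p>0$, and let $q>1$ be a power of $p$. A \emph{lifting of Frobenius} is an endomorphism of $\PP^N_K$ of the form
$$
f=\Big[\sum_{i}a_{0i}x_i^q+P_0:\cdots:\sum_i a_{Ni}x_i^q+P_N\Big],
$$
where $(a_{ji})\in GL_{N+1}(\OO_K)$ and $P_0,\dots,P_N\in\mathfrak{m}_K[x_0,\dots,x_N]$ are forms of degree $q$. Over $\mathbb{C}_p$, Xie \cite{Xie18} proved the analogue of the DML property for coherent backward orbits of such maps. For forward orbits, Yang \cite[Theorem 1.0.2]{Yang} proved the DML property when $\ch K=p$ and $f$ is \emph{totally inseparable}, that is, when the $P_j$ are polynomials in $x_0^p,\dots,x_N^p$. The vanishing of $df$ is essential to that proof \cite[Section 3]{Xie}, and it never occurs in characteristic $0$. To our knowledge, no later work has removed this hypothesis.

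We remove it for curves, in both characteristics, with the restrictions stated below. Let $\mu_f(o)$ be the multiplicity of $f$ at a point $o$, that is, the length at $o$ of the fiber of $f$ through $o$. A periodic point $o$ of period $r$ is \emph{exceptional} if $f^{-r}(o)=\{o\}$. On $\PP^2$ this means $\mu_{f^r}(o)=q^{2r}$.

\begin{theorem}\label{thm:plane}
Every separable lifting of Frobenius on $\PP^2_K$ satisfies the DML property. So does every inseparable lifting of Frobenius on $\PP^2_K$ which has no exceptional point.
\end{theorem}

\begin{theorem}\label{thm:curves}
Let $f$ be a lifting of Frobenius on $\PP^N_K$ and let $V\subseteq\PP^N_K$ be a curve. Then $f$ satisfies the DML property for $V$ in each of the following cases.
\begin{enumerate}
\item Every periodic point $o\in V$ satisfies $\mu_{f^r}(o)<q^{2r}$, where $r$ is its period.
\item $\ch K=0$.
\end{enumerate}
\end{theorem}

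For instance, $\mathbb{C}$ is isomorphic to $\mathbb{C}_p$. So the conjecture holds for every endomorphism of $\PP^2_{\mathbb{C}}$ given by integral forms congruent to $(x^p,y^p,z^p)$ modulo $p$.

\begin{remark}
We do not prove the DML property for all liftings of Frobenius. Our theorems do not treat proper subvarieties of dimension at least $2$, so for $N\geq3$ they do not contain Yang's theorem. In characteristic $p$ we also leave open the curves in $\PP^N$, $N\geq3$, which violate condition (i). On $\PP^2$, Theorem \ref{thm:plane} and Yang's theorem together leave one case: $f$ is inseparable, no iterate of $f$ is totally inseparable, and $f$ has an exceptional point.
\end{remark}

Let us explain the strategy. Suppose that a non-periodic curve $V$ meets an orbit in an infinite set. After specializing to a global field, we get a tower of curves $\cdots\to V_2\to V_1\to V_0=V$ under $f$, each with infinitely many rational points. Such towers are a standard tool; see \cite{GTZ08,Xie17,Pak23,YZb}. By the Mordell conjecture, the main case is that all the $V_k$ are rational, and the difficulty is to rule this out.

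To each component of the special fiber of the normalized model of $V_k$ we attach a \emph{depth}, which measures wild ramification over the base. We show that the depths grow linearly in $k$, using that $df$ vanishes on the special fiber only. Next, on a rational curve the difference of two points is a principal divisor. Taking a trace, we find that all points of $V_k$ of bounded degree in a residue class must be very close to each other. This is incompatible with the growth of the degree of $V_k$, unless the orbit converges to a point of large multiplicity. Such points require two further arguments, one in characteristic $0$ and one on $\PP^2$.

Several ingredients come from earlier work. Lemma \ref{lem:dist} is a quantitative form of the arguments of Buium \cite{Bui96} and Scanlon (see \cite{Xie18}), the second of which is also used in \cite{Yang}. The depth is a variant of Hyodo's depth of ramification \cite{Hyo87}, and the smallness of traces in highly ramified towers goes back to Tate \cite{Tat67}. The bound in Theorem \ref{thm:curves}(i) is the same as the one in \cite{YZb}, where it is used in a different way. Other sources are named where they are used.

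Section 2 reduces the theorems to a statement over a global field and constructs the tower. Section 3 studies the depth. We prove Theorem \ref{thm:curves} in Section 4 and Theorem \ref{thm:plane} in Section 5.

\section{Preparations}

We pass to a global field in Subsection 2.1 and prove an estimate for the distance to $V$ in Subsection 2.2. In Subsection 2.3 we construct the tower and study the case of positive genus.

\subsection{The arithmetic version}

Let $E$ be a non-archimedean local field with ring of integers $R$ and uniformizer $\pi$. We normalize $v(\pi)=1$, and all valuations on extensions of $E$ are real valued and extend $v$. The valuation of a vector is the least valuation of its entries. We represent projective points by vectors of valuation $0$, and we let $\lambda(y,y')$ be the largest value of $v(y-y')$ over such representatives.

Let $f=(x_i^q+P_i)_i$ with $P_i\in\pi R[x_0,\dots,x_N]$. For integral vectors $y,y'$ we have $v(f(y)-f(y'))\geq\min\{qv(y-y'),1+v(y-y')\}$. By iteration,
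\begin{equation}\label{eq:contract}
v\big(f^k(y)-f^k(y')\big)\geq k+\log_q\min\{1,v(y-y')\}.
\end{equation}
The same estimates hold for $\lambda$. If the residue field of $E$ lies in $\mathbb{F}_q$, it follows that each orbit in $\PP^N(E)$ converges to a fixed point, which is the only fixed point in its residue class.

\begin{theorem}\label{thm:arith}
Let $K$ be a global field and let $E$ be a completion of $K$ whose residue field lies in $\mathbb{F}_q$. Let $f$ be as above and defined over $K$. Let $x\in\PP^N(K)$ be a non-preperiodic point whose orbit converges to a fixed point $o\in\PP^N(K)$. Let $V\subseteq\PP^N_K$ be a geometrically integral curve such that $\OO_f(x)\cap V$ is infinite. Assume one of the following:
\begin{enumerate}[label=(\alph*)]
\item $\mu_f(o)<q^2$;
\item $\ch K=0$;
\item $N=2$ and $f$ is separable.
\end{enumerate}
Then $f(V)=V$.
\end{theorem}

\begin{lemma}\label{lem:reduction}
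Cases (a) and (b) of Theorem \ref{thm:arith} imply Theorem \ref{thm:curves}. Cases (a) and (c) imply Theorem \ref{thm:plane}.
\end{lemma}

\begin{prf}
The return set is a finite union of arithmetic progressions if $x$ is preperiodic, or if $V$ is a point or a periodic curve. So it suffices to derive a contradiction when $V$ is an irreducible non-periodic curve and $\OO_f(x)\cap V$ is infinite. By Lang's theorem over the residue field (see \cite[Lemma 5.2.1]{Yang}), we may conjugate $f$ so that $(a_{ji})$ is the identity.

Choose a smooth finitely generated subalgebra $A\subseteq K$ over the prime field, over which $f,x,V$ are defined, and let $U=\operatorname{Spec}A$. The first-order theory of algebraically closed nontrivially valued fields of given characteristic and residue characteristic is complete \cite{Rob56}. Hence, for some local field $E$ of residue characteristic $p$, there is a point of $U(E)$ at which all coefficients of the $P_i$ have positive valuation. This condition is open. By the implicit function theorem in \'etale coordinates, two kinds of points are dense in $U(E)$: the embeddings $A\hookrightarrow E$, and the points defined over dense global subfields of $E$.

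Fix an embedding $\iota$ satisfying the condition. Replace $f$ by an iterate and $x$ by a suitable point of its orbit, so that the residue field of $E$ lies in $\mathbb{F}_q$. The orbit converges to a fixed point $o\in V(E)$. Fixed points are algebraic over $\operatorname{Frac}A$, so we may enlarge $A$ and extend $\iota$ to make $o$ defined over $A$. The hypotheses of the theorems now give the corresponding one of (a), (b), (c).

Shrink $U$ so that in every fiber $V$ is a geometrically integral curve with $f(V)\neq V$, and so that $\mu_f(o)$ and the separability of $f$ do not vary. We may also assume that some form over $A$ vanishes on $f^{-1}(o)\setminus\{o\}$ but not at $o$, in every fiber. Then there is a radius such that, for all specializations near $\iota$, the ball of that radius around $o$ contains no other preimage of $o$. Moving $x$ forward, we may assume that $x$ lies in this ball. For every specialization near $\iota$, the point $x$ lies in the ball and differs from $o$. Its orbit then converges to $o$ without reaching it, so $x$ is not preperiodic. A specialization near $\iota$ defined over a dense global subfield contradicts Theorem \ref{thm:arith}.
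\end{prf}

\emph{For the rest of the paper we work in the setting of Theorem \ref{thm:arith}, and we assume $f(V)\neq V$.} Thus $V\cap f^{-1}(V)$ is finite. We put $D=q^N=\deg f$.

\subsection{The distance to $V$}

Fix forms $G_1,\dots,G_m$ over $R$ which define $V$, and put $v_V(y)=\min_iv(G_i(y))$.

\begin{lemma}\label{lem:dist}
There is an integer $M\geq1$ with the following property. Let $y$ be a point over a discretely valued extension of $E$ of ramification index $e$, and let $k\geq0$.
\begin{enumerate}
\item We have $v_V(f^{k+1}(y))\geq\min\{v_V(f^k(y)),\,k-\log_qe\}$.
\item If the reduction of $y$ is not defined over $\Fb$ and $k-\log_qe\geq M$, then $v_V(f^k(y))<M$.
\end{enumerate}
\end{lemma}

\begin{prf}
Without changing $e$, we may enlarge the field so that it is complete with perfect residue field. It then contains the complete unramified extension $R'$ of $R$ with that residue field. Let $\sigma$ be the $R$-automorphism of $R'$ lifting the $q$th power map. Choose $y'\in\PP^N(R')$ with $\lambda(y,y')\geq1/e$. Since $\lambda(\sigma(y'),f(y'))\geq1$, estimate (\ref{eq:contract}) shows that each of
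$$
\lambda(f^k(y),f^k(y')),\quad \lambda(\sigma (f^k(y')),f^{k+1}(y')),\quad \lambda(f^{k+1}(y'),f^{k+1}(y))
$$
is at least $k-\log_qe$. As $v_V\circ\sigma=v_V$, this proves (i).

Let $Q_j$ be forms generating the ideal of the closure of the finite scheme $V\cap f^{-1}(V)$ in $\PP^N_R$. Their reductions have finitely many common zeros. After multiplying them by all monomials of a large degree, we can choose $M$ so that every $\pi^{M-1}Q_j$ lies in the ideal generated by the $G_i$ and the $G_i\circ f$. If $k-\log_qe\geq M$ and $v_V(f^k(y))\geq M$, then (i) gives $v(Q_j(f^k(y)))\geq1$ for all $j$. So the reduction of $f^k(y)$, and hence that of $y$, is defined over $\Fb$.
\end{prf}

\subsection{The tower of curves}

Fix a non-principal ultrafilter on $\{n\mid f^n(x)\in V\}$. Let $V_k$ be the geometric component of $f^{-k}(V)$ which contains $f^{n-k}(x)$ for almost all $n$. It is unique, and it is defined over $K$ because its $K$-points are dense. We have $f(V_{k+1})=V_k$. Let $\phi_k:C_k\to V_k$ be the normalization, and let
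$$
g_k:C_{k+1}\to C_k,\qquad g^{(k)}:C_k\to C_0
$$
be the maps induced by $f$ and $f^k$. Then $\deg g_k\leq D$.

Let $o_k\in C_k(E)$ be the limit along the ultrafilter of the points above $f^{n-k}(x)$. Then $g_k(o_{k+1})=o_k$ and $\phi_k(o_k)=o$. Since $f(V_k)\neq V_k$, we are free to replace $V$ by any $V_k$. We call this \emph{shifting} the tower.

Each $C_k(K)$ is infinite, so the following form of the Mordell conjecture applies. Its first assertion is due to Voloch \cite{Vol91} and Jeong \cite{Jeo97}, and its second to Faltings \cite{Fal83} and Samuel \cite{Sam66}.

\begin{theorem}\label{thm:mordell}
A regular, geometrically integral, projective curve $C$ over a global field $K$ with infinitely many $K$-points is smooth. If moreover its genus is at least $2$, then $\ch K=p>0$ and $C_{\overline K}$ can be defined over $\Fb$.
\end{theorem}

For a finite extension $L/E$, let $\Sigma_k(L)$ be the set of valuations $w$ on $L(C_k)$ at which the reduction of $\phi_k$ is not defined over $\Fb$. This set is nonempty, since the reduction of $V_k$ is a curve. At such a $w$, some ratio of two coordinates has transcendental residue. So $w$ extends a Gauss valuation, and in particular it is discrete. A valuation lies in $\Sigma_{k+1}(L)$ if and only if its restriction lies in $\Sigma_k(L)$.

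\begin{lemma}\label{lem:degree}
We have $\deg g^{(k)}\geq q^{2k-M}/\deg V$.
\end{lemma}

\begin{prf}
Let $w\in\Sigma_k(E)$ have ramification index $e$ over $E$. Since $f^k\circ\phi_k$ lands in $V$, Lemma \ref{lem:dist}(ii) gives $e\geq q^{k-M}$. A ratio of two coordinates has degree at most $\deg V_k$ on $C_k$, so $e\leq\deg V_k$. Finally, $q^k\deg V_k=\deg g^{(k)}\cdot\deg V$.
\end{prf}

\begin{lemma}\label{lem:mult}
The sum of the ramification indices of $g_k$ at the geometric points $b\in g_k^{-1}(o_k)$ with $\phi_{k+1}(b)=o$ is at most $\mu_f(o)$.
\end{lemma}

\begin{prf}
Work over $\overline E$. The map $f^*$ makes $\widehat\OO_{\PP^N,o}$ free of rank $\mu_f(o)$ over itself. Its base change to $\widehat\OO_{C_k,o_k}$ maps to $\prod_b\widehat\OO_{C_{k+1},b}$. This map is surjective on generic fibers, because $\phi_{k+1}$ is birational onto its image. Now compare ranks.
\end{prf}

\begin{proposition}\label{prop:genus}
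Suppose that some $C_k$ has positive genus. Then $\ch K=p$, the inseparable degree of $g^{(k)}$ is unbounded, and the ramification index of $g^{(k)}$ at $o_k$ is at least $cq^{2k}$ for some constant $c>0$.
\end{proposition}

\begin{prf}
The genus of $C_k$ is nondecreasing. After a shift, it is either always $1$ or always at least $2$.

In the first case, take $o_k$ as the origin of $C_k$, so that the $g_k$ are isogenies over $E$. Let $\zeta\in C_0(\overline E)$ have prime order greater than $D$. Then $\zeta$ lifts to a point of $C_k(E(\zeta))$ for every $k$. Letting $k\to\infty$ in Lemma \ref{lem:dist}(i), we get $f(\phi_0(\zeta))\in V$. This contradicts the finiteness of $V\cap f^{-1}(V)$.

In the second case, $\ch K=p$ and $C_k$ becomes isomorphic over $K^{\mathrm{sep}}$ to a curve $W_k$ defined over $\Fb$. Nonconstant maps to a curve of genus at least $2$ are rigid, so the $g_k$ come from maps $W_{k+1}\to W_k$ over $\Fb$. We call the points of $W_k(\Fb)$ \emph{constant}. Let $K'$ be a finite separable extension of $K$ such that $W_0$ is defined over the constant field of $K'$ and the isomorphism $C_0\simeq W_0$ is defined over $K'$. Let $L\supseteq E$ be a completion of $K'$.

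The points above $f^n(x)\in V$ are maps from the curve of $K'$ to $W_0$. Their degrees tend to infinity by the Northcott property, and their separable degrees are bounded by the Riemann--Hurwitz formula. So their limit $o_0$ has coordinates in $\bigcap_jL^{p^j}$. Hence $o_0$ is constant, and so is every $o_k$.

The inertia group of $L$ acts on the constant points of $C_k$ through a homomorphism to $\operatorname{Aut}(W_k/W_0)$. Let $I_k$ be its image. Since $o_k\in C_k(E)$, the group $I_k$ fixes $o_k$. So the ramification index of $g^{(k)}$ at $o_k$ is at least $|I_k|\,i_k$, where $i_k$ is the inseparable degree of $g^{(k)}$. It suffices to show that $k-\log_q|I_k|$ and $k-\log_qi_k$ are bounded above.

Fix a constant point $\zeta$ of $C_0$ with $f(\phi_0(\zeta))\notin V$. Its lifts to $C_k$ are constant, so they are defined over an extension of $L$ of ramification index at most $|I_k|$. Lemma \ref{lem:dist}(i) gives
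$$
k-\log_q\big(e(L/E)\,|I_k|\big)\leq v_V(f(\phi_0(\zeta)))<\infty .
$$

Next, take an algebraically closed valued extension of $E$ containing $\Fb(W_0)$ as a trivially valued subfield. Over it, let $\eta$ be the generic point of $W_0$, and fix a point $a\equiv\eta\pmod\pi$ of $W_0$ with $\phi_0(a)\neq\phi_0(\eta)$. The map $W_k\to W_0$ is a Frobenius of degree $i_k$ followed by a generically \'etale map. So $a$ and $\eta$ have lifts $a_k\equiv\eta_k\pmod{\pi^{1/i_k}}$. They reduce to the generic point of the special fiber of the constant model of $W_k$, where $\phi_k$ is a morphism. Thus $\lambda(\phi_k(a_k),\phi_k(\eta_k))\geq1/i_k$, and (\ref{eq:contract}) gives $k-\log_qi_k\leq\lambda(\phi_0(a),\phi_0(\eta))<\infty$.
\end{prf}

\section{Depth}

In this section we define the depth and prove the two inequalities on which the paper rests. Then we apply them to rational curves.

\subsection{Definition and properties of the depth}

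Let $L/E$ be a finite extension and let $C$ be a smooth curve over $L$. Let $w$ be a valuation on $L(C)$ whose residue field is transcendental over $\mathbb{F}_p$, and let $\OO_w$ be its completed valuation ring. Lift a separating element of the residue field to $z\in\OO_w$. By Hensel's lemma,
$$
\OO_w=\Lambda[u]/(\mathcal{E}),
$$
where $\Lambda$ is finite \'etale over the completion of $\OO_L[z]_{(\pi_L)}$ and $\mathcal E$ is an Eisenstein polynomial. The module of continuous differentials of $\OO_w$ over $\OO_L$ is
$$
\Omega_w=(\OO_w\,dz\oplus\OO_w\,du)/(d\mathcal E).
$$
It has rank one, because $C$ is smooth. We normalize lengths so that $\OO_w/\pi$ has length $1$.

\begin{definition}
The \emph{depth} of $w$ is the length of the torsion submodule of $\Omega_w$, that is,
$$\delta(w)=\min\{w(\partial_z\mathcal E),w(\partial_u\mathcal E)\}.$$
\end{definition}

The torsion-free quotient of $\Omega_w$ is a lattice, which defines a valuation $w(\omega)$ of rational $1$-forms $\omega$ on $C$. Every nonzero function $\theta$ is a unit times a power of $u$, so $w(d\log\theta)\geq-1$.

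Let $g:C'\to C$ be finite and separable, and let $w'$ extend $w$. Then $\OO_{w'}$ is a generically \'etale complete intersection over $\OO_w$. By the conormal sequence, the map $\Omega_w\otimes\OO_{w'}\to\Omega_{w'}$ is injective. The length of its cokernel is the valuation $\mathfrak d(w'/w)$ of the different, since the K\"ahler and Dedekind differents agree for such extensions \cite[Discriminants and Differents]{Sta}. Separating the torsion from the free part, we get for each $\omega\neq0$ on $C$
\begin{equation}\label{eq:different}
\mathfrak d(w'/w)=\big(\delta(w')-\delta(w)\big)+\big(w'(g^*\omega)-w(\omega)\big),
\end{equation}
and both brackets are nonnegative.

\begin{lemma}\label{lem:trace}
For every $\theta\in L(C')^\times$, some extension $w'$ of $w$ satisfies
$$
\delta(w')\leq\delta(w)+w(d\log\Nm\theta)+2 .
$$
\end{lemma}

\begin{prf}
Write $d\log\theta=a\,g^*\omega$, so that $d\log\Nm\theta=\operatorname{Tr}(a)\,\omega$. By (\ref{eq:different}),
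$$
w'(a)\geq-1-w'(g^*\omega)=-\mathfrak d(w'/w)+\delta(w')-\delta(w)-w(\omega)-1 .
$$
An element of valuation at least $c-\mathfrak d(w'/w)$ has local trace of valuation at least $c-1$. Adding up the local traces, we get $w(\operatorname{Tr}(a))+w(\omega)\geq\min_{w'}\delta(w')-\delta(w)-2$.
\end{prf}

\begin{proposition}\label{prop:deep}
Let $L/E$ have ramification index $e$. Then every $w\in\Sigma_k(L)$ satisfies
$$
\delta(w)\geq\frac{k-M}{Me}-2 .
$$
\end{proposition}

\begin{prf}
We may assume $k\geq M+\log_qe$, since otherwise the bound is negative. Represent $\phi_k$ by a vector $y\in\OO_w^{N+1}$ of valuation $0$, and lift it to $\tilde y\in\Lambda[u]^{N+1}$. The point $\tilde y(0)\in\PP^N(\Lambda)$ has the same reduction as $y$. By Lemma \ref{lem:dist}(ii), there is an $i$ such that the polynomial $H=G_i(f^k(\tilde y))\in\Lambda[u]$ satisfies $v(H(0))<M$. Expand
$$
H=\sum_jH_j\mathcal E^j,\qquad \deg H_j<\deg\mathcal E .
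$$
Since $v(\mathcal E(0))=1/e$, some $j<Me$ has $v(H_j(0))<M$. As $\mathcal E$ is Eisenstein, the monomials of $H_j$ have distinct valuations in $\OO_w$. So $w(H_j)<M$ for this $j$.

Let $\partial$ be $\partial_z$ or $\partial_u$, and assume $\partial\mathcal E\neq0$ in $\OO_w$. The substitution $z\mapsto z+\epsilon$, respectively $u\mapsto u+\epsilon$, extends by \'etaleness to an $\OO_L$-algebra homomorphism
$$
\tau:\Lambda[u]\to\OO_w[[\epsilon]],\qquad\tau(a)=a+(\partial a)\epsilon+\cdots .
$$
Give the target the valuation $\nu(\sum c_n\epsilon^n)=\min_n(w(c_n)+n\sqrt2)$.

Let $a\in\Lambda[u]$ be nonzero of degree less than $\deg\mathcal E$. After division by a power of $\pi_L$ we have $w(a)<1<\sqrt2$. Hence $\nu(\tau(a))=w(a)$, which is rational. On the other hand, $\tau(\mathcal E)$ has no constant term. So $\beta=\nu(\tau(\mathcal E))$ is irrational, and $\beta\leq w(\partial\mathcal E)+\sqrt2$. The nonzero terms $\tau(H_j)\tau(\mathcal E)^j$ therefore have distinct valuations, and
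$$
\nu(\tau(H))\leq M+Me\beta .
$$
But $\tau(H)=G_i(f^k(\tau(\tilde y)))$, where $\nu(\tau(\tilde y)-y)>1$ and $G_i(f^k(y))=0$. So (\ref{eq:contract}) gives $\nu(\tau(H))\geq k$. We conclude that $w(\partial\mathcal E)\geq(k-M)/(Me)-\sqrt2$.
\end{prf}

\subsection{Application}

\begin{proposition}\label{prop:close}
Suppose that $C_k$ has genus $0$. Let $L/E$ have ramification index $e$, and let $b\in C_k(L)$ be such that $\phi_k(b)$ and $o$ have the same reduction. Then
$$
\lambda(\phi_k(b),o)\geq\frac{k-M}{Me}-4 .
$$
\end{proposition}

\begin{prf}
We may assume $\phi_k(b)\neq o$. After an unramified extension of $L$, we can choose linear forms $\ell_0,\ell_1$ over $\OO_L$ with general reductions. Put $\psi=(\ell_1/\ell_0)\circ\phi_k$. Then $\ell_0$ and $\ell_1$ have no common zero on the reduction of $V_k$, the values $\psi(b)$ and $\psi(o_k)$ are integral, and
$$
v(\psi(b)-\psi(o_k))=\lambda(\phi_k(b),o).
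$$
Since $\phi_k$ is birational onto its image, we can change $\ell_1$ modulo $\pi$ so that $\psi:C_k\to\PP^1$ is separable.

Let $w$ be the Gauss valuation on the function field $L(T)$ of $\PP^1$. Then $\delta(w)=0$ and $w(dT)=0$. By the choice of $\ell_0$ and $\ell_1$, every extension of $w$ to $L(C_k)$ lies in $\Sigma_k(L)$. As $C_k$ has genus $0$, there is a function $\theta$ with divisor $b-o_k$. Its norm under $\psi$ has divisor $\psi(b)-\psi(o_k)$, so
$$
d\log\Nm\theta=\frac{\psi(b)-\psi(o_k)}{(T-\psi(b))(T-\psi(o_k))}\,dT .
$$
This form has valuation $\lambda(\phi_k(b),o)$. Now apply Lemma \ref{lem:trace} and Proposition \ref{prop:deep}.
\end{prf}

\begin{corollary}\label{cor:deg}
If all the $C_k$ have genus $0$, then $\deg g_k\leq\mu_f(o)$ for all large $k$.
\end{corollary}

\begin{prf}
A point $b\in g_k^{-1}(o_k)$ has degree at most $D$ over $E$. Its image $\phi_{k+1}(b)$ lies in the finite set $f^{-1}(o)$, all of whose points have the same reduction as $o$. For large $k$, Proposition \ref{prop:close} forces $\phi_{k+1}(b)=o$. The result follows from Lemma \ref{lem:mult}.
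\end{prf}

\section{The proof of Theorem \ref{thm:curves}}

By Lemma \ref{lem:reduction}, we have to reach a contradiction in cases (a) and (b) of Theorem \ref{thm:arith}.

\subsection{Small multiplicity}

Assume $\mu_f(o)<q^2$. If all the $C_k$ have genus $0$, then $\deg g^{(k)}=O(\mu_f(o)^k)$ by Corollary \ref{cor:deg}. This contradicts Lemma \ref{lem:degree}. Otherwise we use Lemma \ref{lem:mult}, by which the ramification index of $g^{(k)}$ at $o_k$ is at most $\mu_f(o)^k$. This contradicts Proposition \ref{prop:genus}. Case (a) is proved.

\subsection{Characteristic zero}

Assume $\ch K=0$. By Proposition \ref{prop:genus}, every $C_k$ is isomorphic to $\PP^1$ over $E$. A \emph{chain} is a compatible sequence of valuations $w_k\in\Sigma_k(E)$. We will construct a chain whose depths grow too slowly for Proposition \ref{prop:deep}.

In an extension of degree $n$ we have $\operatorname{Tr}(1)=n$, so the different has valuation at most $v(n)+1$. This has two consequences.
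\begin{enumerate}
\item By (\ref{eq:different}), the depth increases by at most a constant from $C_k$ to $C_{k+1}$. The constant does not depend on the base field $L$.
\item If $w'$ on $L(C_k)$ extends $w$ on $E(C_k)$, then $|\delta(w')-\delta(w)|\leq c(L)$, where $c(L)$ depends only on $L$. Indeed, the proof of (\ref{eq:different}) shows that the torsion of the differentials of $\OO_{w'}$ over $R$ has length between $\delta(w)$ and $\delta(w)+\mathfrak d(w'/w)$. Passing from $R$ to $\OO_L$ divides by a submodule whose length is at most the valuation of the different of $L/E$.
\end{enumerate}

Extend a chain compatibly to the fields $\overline E(C_k)$. Then $w_k$ is the Gauss valuation for some coordinate $s_k$ on $C_k$ over $\overline E$. Let $\varphi_1,\dots,\varphi_N$ be the affine coordinates of $\phi_k$ in a standard chart containing its reduction at $w_k$. Put
$$
\kappa_k=w_k\Big(\frac{ds_{k-1}}{ds_k}\Big)\geq0,\qquad\gamma_k=\min_iw_k\Big(\frac{d\varphi_i}{ds_k}\Big)\geq0 .
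$$
These numbers depend only on the restriction of $w_k$ to $E(C_k)$. Since $df\equiv0\pmod\pi$, the chain rule gives
\begin{equation}\label{eq:chain}
\gamma_{k-1}+\kappa_k\geq\gamma_k+1 .
\end{equation}
We call $w_k$ \emph{wild} if $k\geq1$ and $\kappa_k>1/2$. The next lemma is a form of the $p$-adic Rolle theorem; compare \cite{Fab13}.

\begin{lemma}\label{lem:rolle}
Suppose that $w_k$ is wild. Then there are distinct points $b,b'\in C_k(\overline E)$ of degree at most $2D$ over $E$ with the following property. Over any finite extension of $E$ containing their coordinates, a function $\theta$ with divisor $b-b'$ satisfies $w_k(d\log\theta)\leq2v(p)$.
\end{lemma}

\begin{prf}
Choose coordinates on $C_k$ and $C_{k-1}$ over $E$, so that $g_{k-1}$ becomes a rational function $g$. Let $b'=\infty$. We may take $s_k$ to have its pole at $b'$. The poles and critical points of $g$ have degree at most $2D$ over $E$.

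Suppose that none of them lies in the disc $v(s_k)>-2v(p)$, and write $g=\sum a_js_k^j$ on this disc. The derivative has no zero there, so $v(ja_j)\geq v(a_1)+2(j-1)v(p)$. Hence $v(a_j)>v(a_1)$ for $j\geq2$. We can then take $s_{k-1}=(g-a_0)/a_1$, which gives $\kappa_k=0$, a contradiction.

So one of these points $b$ satisfies $v(s_k(b))>-2v(p)$. The coefficient of $ds_k$ in $d\log\theta=ds_k/(s_k-s_k(b))$ has valuation less than $2v(p)$. Since $d/ds_k$ preserves the Gauss valuation ring, we have $w_k(\omega)\leq w_k(\omega/ds_k)$ for every form $\omega$.
\end{prf}

\begin{lemma}\label{lem:gaps}
In any chain, the number of consecutive indices $k$ for which $w_k$ is not wild is bounded.
\end{lemma}

\begin{prf}
At an index which is not wild, (\ref{eq:chain}) gives $\gamma_k\leq\gamma_{k-1}-1/2$. So it suffices to bound $\gamma_k$ at the wild indices. Work in a complete algebraically closed field containing all the valued fields $\overline E(C_k)$. Over it, let $a_k$ be the generic point of $C_k$. Represent the points $\phi_k(a_k)$ by vectors $y_k$ of valuation $0$ with $f(y_{k+1})=y_k$.

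Let $X$ be the Zariski closure of $\bigcup V_k$, and let $Z\subseteq X\times X$ be the closure of the set of pairs $y\neq y'$ with $f(y)=f(y')$. The finite map $f|_X$ is generically unramified, so $Z$ does not contain the diagonal. By the Nullstellensatz, there is a form $H$ over $R$, not vanishing identically on $X$, such that
\begin{equation}\label{eq:separate}
\lambda(y,y')\leq v(H(y))\quad\text{for all }(y,y')\in Z .
\end{equation}
In particular, $H(y_k)\neq0$ for some $k$.

We claim that $v(H(y_k))$ is bounded for large $k$. (Over $\mathbb{C}_p$, this is Xie's Tate--Voloch theorem for backward orbits \cite{Xie18}.) Every polynomial $G$ over $R$ satisfies $G\circ f\equiv G^q\pmod\pi$. By induction on $n$, as in Dwork's lemma, there are polynomials $H_j$ over $R$ with
$$
H\circ f^n=\sum_{j=0}^n\pi^jH_j^{q^{n-j}}\quad\text{for all }n\geq0 .
$$
We have $H_j(y_k)\equiv H_j(y_{k+1})^q\pmod\pi$. So for each $j$, either $v(H_j(y_k))\geq1$ for all $k$, or $v(H_j(y_k))\to0$. Evaluate the identity at $y_{k+n}$. If the first alternative held for all $j$, we would get $v(H(y_k))>n$ for all $k$ and $n$, which is false. If $j$ is the least index with the second alternative, then taking $n=j+1$ gives $v(H(y_k))\to j$. This proves the claim.

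Now let $w_k$ be wild, and consider the disc $v(\xi)>0$, where $\xi=s_k-s_k(a_k)$. It contains no $\overline E$-point. So every function in $\overline E(C_k)$ has constant valuation on it. The function $s_{k-1}-s_{k-1}(a_{k-1})$ is an integral power series in $\xi$ without constant term. Its Weierstrass degree is at most $D$, and its linear coefficient has valuation $\kappa_k>1/2$. By the Newton polygon, it vanishes at a point $a'\neq a_k$ with $v(\xi(a'))\geq1/(2D)$. The map $\phi_k$ is injective away from $\overline E$-points, so $(y_k,\phi_k(a'))\in Z$.

Expand $\varphi_i=\sum_jc_{ij}\xi^j$. Then $v(c_{ij})\geq0$ and $v(jc_{ij})\geq\gamma_k$. By (\ref{eq:separate}),
$$
v(H(y_k))\geq\lambda(y_k,\phi_k(a'))\geq\min_{j\geq1}\Big(\max\{0,\gamma_k-v(j)\}+\frac j{2D}\Big).
$$
The right side tends to infinity with $\gamma_k$. So $\gamma_k$ is bounded at the wild indices.
\end{prf}

\begin{prf}[Proof of Theorem \ref{thm:arith}(b)]
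Let $L_j$ be the compositum of all extensions of $E$ of degree at most $2D^{j+1}$. It is finite over $E$, because $\ch E=0$. Choose integers $N_j\geq\max\{j,c(L_j)\}$. Starting from any $w_0$, we construct a chain in stages $j=1,2,\dots$. In stage $j$ we extend the current valuation to the base field $L_j$, compute depths over $L_j$, and make $N_j$ moves as follows.

If the current valuation $w_k$ is not wild, we move to any extension $w_{k+1}$. If it is wild, take $b,b'$ as in Lemma \ref{lem:rolle} and lift them to points of $C_{k+j}(L_j)$. The difference of the lifts is the divisor of a function, whose norm to $C_k$ has divisor $b-b'$. By Lemma \ref{lem:trace}, we can move to an extension $w_{k+j}$ with
$$
\delta(w_{k+j})\leq\delta(w_k)+2v(p)+2 .
$$

By (i) above, each move raises the depth by at most a constant $c$ independent of $j$. By (ii), stage $j$ raises the depth over $E$ by at most $(c+2)N_j$. Apply Lemma \ref{lem:gaps} to the resulting chain. It gives an integer $B$ such that, among any $B$ consecutive moves, one starts at a wild valuation. So for large $j$, stage $j$ raises $k$ by at least $jN_j/(2B)$. Hence the depth of $w_k$ over $E$ is $o(k)$ along the ends of the stages. This contradicts Proposition \ref{prop:deep}.
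\end{prf}

\section{The proof of Theorem \ref{thm:plane}}

It remains to treat case (c) of Theorem \ref{thm:arith}. By Section 4, we may assume that $\ch K=p$ and $\mu_f(o)=q^2$, so that $f^{-1}(o)=\{o\}$. We study the branches of the $V_k$ at $o$, in the spirit of \cite{FJ07}. We will see that they force an oscillation along orbits, which a lifting of Frobenius does not allow.

\subsection{Branches at an exceptional point}

Since $\deg g_k\leq q^2$, Lemma \ref{lem:degree} shows that $\deg g_k=q^2$ for all large $k$. After a shift, we thus have $V_{k+1}=f^*V_k$ as divisors, and $\deg V_k=q^k\deg V$. Only finitely many $V_k$ lie in the critical locus of $f$. After another shift, all the $g_k$ are separable. By Proposition \ref{prop:genus}, all the $C_k$ have genus $0$.

Let $n_k$ be the number of geometric points of $\phi_k^{-1}(o)$. The Riemann--Hurwitz formula gives $n_{k+1}-2\geq q^2(n_k-2)$. Since $n_k\leq\deg V_k=O(q^k)$, we get $n_k\leq2$. The sequence $n_k$ is nondecreasing, so we may assume that it is constant. Then $g_k^{-1}(o_k)=\{o_{k+1}\}$. Enlarge $K$ inside $E$ so that $o_0$ is $K$-rational. Each $o_k$ is then purely inseparable over $K$ and is defined over $E$. As $E/K$ is separable, $o_k$ is $K$-rational.

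Let $A$ be the henselization of $\OO_{\PP^2_K,o}$. Its elements are power series which converge near $o$ over $E$. Let $\Gamma_k$ be the branch of $V_k$ given by $o_k$, and let $\Phi\in A$ be an equation of $\Gamma_0$. Then $\Phi_k=\Phi\circ f^k$ is an equation of $\Gamma_k$. These branches are geometrically irreducible and distinct, and $\Gamma_0$ contains infinitely many points of $\OO_f(x)$.

Pulling back by $f$ multiplies intersection numbers at $o$ by $q^2$. So there are positive rational numbers $\alpha_1,\alpha_2,\dots$ with
$$
(\Gamma_j\cdot\Gamma_k)=q^{j+k}\alpha_{|j-k|}\qquad(j\neq k).
$$

We use P\l oski's theorem, which holds in every characteristic \cite{GP15}. It states that the function $\rho(\Gamma,\Gamma')=(\Gamma\cdot\Gamma')/(\operatorname{mult}\Gamma\cdot\operatorname{mult}\Gamma')$ on plane branches satisfies $\rho(\Gamma,\Gamma'')\geq\min\{\rho(\Gamma,\Gamma'),\rho(\Gamma',\Gamma'')\}$. Like any ultrametric inequality, it implies the four-point condition: the two smallest of
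$$
(\Gamma\cdot\Gamma_i)(\Gamma_j\cdot\Gamma_k),\quad(\Gamma\cdot\Gamma_j)(\Gamma_i\cdot\Gamma_k),\quad(\Gamma\cdot\Gamma_k)(\Gamma_i\cdot\Gamma_j)
$$
are equal. Put $b_k=q^{-k}(\Gamma\cdot\Gamma_k)$. For every branch $\Gamma$ and all distinct $i,j,k$, we obtain
\begin{equation}\label{eq:four}
\alpha_{|i-j|}b_k\geq\min\{\alpha_{|j-k|}b_i,\ \alpha_{|i-k|}b_j\}.
\end{equation}

By the valuative criterion, (\ref{eq:four}) says that $\Phi_k^{(\Gamma_i\cdot\Gamma_j)}$ is integral over the ideal of $A$ generated by $\Phi_i^{(\Gamma_j\cdot\Gamma_k)}$ and $\Phi_j^{(\Gamma_i\cdot\Gamma_k)}$. We can evaluate an equation of integral dependence at the points of a small ball around $o$, over any valued extension of $E$. Such a ball is mapped into itself by $f$. For $y$ in the ball, put
$$
B_n(y)=q^{-n}v(\Phi(f^n(y))).
$$
Then for all $n\geq0$,
\begin{equation}\label{eq:fourpoint}
\alpha_{|i-j|}B_{n+k}\geq\min\{\alpha_{|j-k|}B_{n+i},\ \alpha_{|i-k|}B_{n+j}\}-O(q^{-n}).
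\end{equation}
We only use finitely many triples $(i,j,k)$. So the ball can be fixed once and for all, and the error term is uniform in $y$.

\begin{lemma}\label{lem:alpha2}
We have $\alpha_2\geq\alpha_1$.
\end{lemma}

\begin{prf}
Suppose $\varrho=\alpha_2/\alpha_1<1$. Move $x$ forward into the ball, and write $B_n=B_n(x)$. By (\ref{eq:fourpoint}), there is a constant $c>0$ with $\varrho B_{n+1}\geq\min\{B_n,B_{n+2}\}-cq^{-n}$. Consider the condition
$$
B_{n+1}<\infty\quad\text{and}\quad B_n>\varrho B_{n+1}+cq^{-n}.
$$
It implies $B_{n+2}\leq\varrho B_{n+1}+cq^{-n}$, and hence $B_{n+1}-\varrho B_{n+2}\geq(1-\varrho^2)B_{n+1}-cq^{-n}$. The orbit converges to $o$, so $q^nB_{n+1}\to\infty$. Thus for large $n$, the condition for $n$ implies the condition for $n+1$.

The condition holds when $n$ is large and $f^n(x)\in\Gamma_0$, because $\Gamma_0$ and $\Gamma_1$ meet only at $o$ near $o$. So all the later $B_n$ are finite, and the orbit never returns to $\Gamma_0$. This is a contradiction.
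\end{prf}

\begin{lemma}\label{lem:period}
There is an integer $r\geq2$ with $\alpha_r>\alpha_{r-1}=\alpha_1$.
\end{lemma}

\begin{prf}
By (\ref{eq:four}) and Lemma \ref{lem:alpha2}, every branch satisfies $\min\{b_0,b_1\}=\min\{b_1,b_2\}$. Let $\mathfrak a=(\Phi^q,\Phi_1)$. Then $f^*\mathfrak a$ and $\mathfrak a^q$ have the same integral closure, and hence so do $(f^j)^*\mathfrak a$ and $\mathfrak a^{q^j}$. Restricting to $\Gamma_0$, we find $\min\{\alpha_j,\alpha_{j+1}\}=\alpha_1$ for all $j\geq1$.

Let $Y$ be the normalized blow-up of $\operatorname{Spec}A$ along $\mathfrak a$, and let $\mathcal L=\mathfrak a\OO_Y$. Then $f$ lifts to $Y$, and $f^*\mathcal L\simeq\mathcal L^{\otimes q}$. The closed fiber $Y_0$ is a projective $K$-scheme on which $\mathcal L$ is ample. The strict transform of $\Gamma_k$ gives a point $z_k\in Y_0(K)$, and $f(z_{k+1})=z_k$. Since $h_{\mathcal L}\circ f=qh_{\mathcal L}+O(1)$, these points have bounded height. By the Northcott property they form a periodic cycle, so $z_r=z_0$ for some $r\geq1$.

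The function $\Phi^q/\Phi_1$ is a morphism $Y\to\PP^1$. It sends $z_0$ to $0$ and $z_1$ to $\infty$, so $r\geq2$. Its vanishing at $z_r$ means that $q(\Gamma_0\cdot\Gamma_r)>(\Gamma_1\cdot\Gamma_r)$, that is, $\alpha_r>\alpha_{r-1}$. Finally, $\alpha_{r-1}=\min\{\alpha_{r-1},\alpha_r\}=\alpha_1$.
\end{prf}

\subsection{The end of the proof}

The series $\tilde x$ below is the equal characteristic version of the perfectoid uniformization used in \cite{Xie18}.

\begin{lemma}\label{lem:limit}
Let $x'\in\PP^2(E)$ and $c>1$. There is a point $y$ over a valued extension of $E$, with $\lambda(y,x')\geq c$, such that $q^{-n}v(H(f^n(y)))$ converges in $[0,\infty]$ for every form $H$ over $R$.
\end{lemma}

\begin{prf}
We have $R\subseteq\mathbb{F}_q[[\pi]]$. Let $f_T$ and $H_T$ be obtained from $f$ and $H$ by replacing $\pi$ with a variable $T$. Let $\mathbb{K}$ be the completion of $\overline E$. Choose integral vectors $x'_j$ over $\mathbb K$ with $x'_0=x'$ and $f(x'_{j+1})=x'_j$. Taking powers coordinatewise, we have $(x'_{j+1})^q\equiv x'_j\pmod\pi$. So $z=\lim (x'_j)^{q^j}$ exists, and $z^{1/q^j}\equiv x'_j\pmod\pi$.

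By the $T$-adic version of (\ref{eq:contract}), the limit
$$
\tilde x(T)=\lim_{j\to\infty}f_T^j(z^{1/q^j})\in\OO_{\mathbb K}[[T]]^3
$$
exists, and (\ref{eq:contract}) gives $\tilde x(\pi)=x'$. Moreover, $f_T(\tilde x)$ is obtained from $\tilde x$ by raising all coefficients to the $q$th power. So if $H_T(\tilde x)=\sum h_jT^j$, then
$$
H_T(f_T^n(\tilde x))=\sum_jh_j^{q^n}T^j .
$$

For $s>0$, let $\psi_n(s)$ be the Gauss valuation of this series on the disc $v(T-\pi)\geq s$. The function $\psi_n$ is concave and nondecreasing. For $s\leq1$ we have $\psi_n(s)=\min_j(q^nv(h_j)+js)$. So $q^{-n}\psi_n(s)$ tends to $\inf_jv(h_j)$ for $s=1/2$ and for $s=1$. By concavity, the same holds for $s=c$.

Give $\mathbb K(\epsilon)$ the Gauss valuation with $v(\epsilon)=c$. We regard its completion as a valued extension of $E$ through the isometric embedding $\pi\mapsto\pi+\epsilon$, and we put $y=\tilde x(\pi+\epsilon)$. Both $y$ and the image of $x'$ under this embedding are congruent to $\tilde x(\pi)$ modulo $\epsilon$. Thus $\lambda(y,x')\geq c$. Finally, $v(H(f^n(y)))=\psi_n(c)$.
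\end{prf}

\begin{prf}[Proof of Theorem \ref{thm:arith}(c)]
Let $r$ be as in Lemma \ref{lem:period}, and let $\varrho=\alpha_r/\alpha_1>1$. For $y$ in our ball around $o$, put $m_n=\min\{B_n,B_{n+1}\}$. Apply (\ref{eq:fourpoint}) to the indices $0,1,2$ and to the indices $0,1,r$. Using Lemmas \ref{lem:alpha2} and \ref{lem:period}, we get
$$
m_{n+1}=m_n+O(q^{-n}),\qquad B_{n+r}\geq\min\{B_n,\varrho m_n\}-O(q^{-n}).
$$
The errors are summable. So there is a constant $c$, independent of $y$, such that
$$
|m_n-m_0|\leq c,\qquad B_{nr}\geq\min\{B_0,\varrho m_0\}-c\qquad\text{for all }n\geq0 .
$$

Choose $x'\in\OO_f(x)\cap\Gamma_0$ so close to $o$ that the finite number $\beta=B_1(x')$ satisfies $\beta>2c$ and $(\varrho-1)\beta>2c$. For all $y$ close enough to $x'$, we have $m_0=\beta$ and $B_0\geq\varrho\beta$. Therefore
$$
\liminf_nB_n(y)\leq\beta+c<\varrho\beta-c\leq\limsup_nB_n(y).
$$

We also have $m_n\geq\beta/2$, and $\mathfrak a$ contains a power of the maximal ideal of $A$. So there is a constant $c'>0$, independent of $y$, such that $\lambda(f^n(y),o)\geq c'q^n$ for large $n$. Let $H$ be a Taylor polynomial of $\Phi$ at $o$ of sufficiently high order. Then $v((H-\Phi)(f^n(y)))\geq\varrho\beta q^n$ for large $n$. Hence $q^{-n}v(H(f^n(y)))$ fails to converge for every $y$ close to $x'$. After homogenizing and rescaling $H$, this contradicts Lemma \ref{lem:limit}.
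\end{prf}

This completes the proof of Theorem \ref{thm:arith}, and Theorem \ref{thm:plane} follows by Lemma \ref{lem:reduction}.

\end{document}
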